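\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,paralist}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\indL}{\underline{\mathrm{ind}}}
\newcommand{\indH}{\overline{\mathrm{ind}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rL}{\mathcal{L}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\P}{\mathrm{P}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\bf A short proof of optimal regularity for SPDEs with additive noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
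\maketitle

\begin{abstract}
Khoshnevisan and Sanz-Sol\'e determined exactly when the random-field solutions to
\[
	\partial_t u=\rL u+g(u)+\dot F
	\qquad\text{and}\qquad
	\partial_t^2u=\rL u+c+\dot F
\]
are locally H\"older continuous, necessity being proved for constant $g$. Here $\rL$ generates a L\'evy process, and the Gaussian noise $\dot F$ is white in time and homogeneous in space. We give a short, elementary proof of their theorems, H\"older exponents included. All four necessity statements come from a single lemma, in which an increment of step $\varepsilon$ is compared with one dyadic band of the spectrum. No oscillatory singular integral and no zero-one law is needed. The argument also removes two non-degeneracy assumptions and gives the sharp temporal exponent for the wave equation.
\end{abstract}

\noindent{\it Key words and phrases.} Stochastic heat equation, stochastic wave equation, L\'evy process, spectral measure, H\"older continuity.

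\medskip
\noindent{\it 2020 Mathematics Subject Classification.} Primary: 60H15, 60G17; Secondary: 60G51, 60G60.

\section{Introduction}

This paper concerns two stochastic partial differential equations (SPDEs) on $(0,\infty)\times\R^d$, where $d\ge1$. They are the heat equation
\begin{equation}\label{SHE}
	\partial_t u=\rL u+g(u)+\dot F,\qquad u(0)=u_0,
\end{equation}
and the wave equation
\begin{equation}\label{SWE}
	\partial_t^2 u=\rL u+c+\dot F,\qquad u(0)=\partial_tu(0)=0.
\end{equation}
The function $g:\R\to\R$ is Lipschitz, $c$ is a real number, and $\rL$ generates a L\'evy process $X$ with characteristic exponent $\psi$, so that $\E\,\e^{i\xi\cdot X(t)}=\e^{-t\psi(\xi)}$. The noise is centered and Gaussian, with formal covariance $\delta_0(t-s)\Gamma(x-y)$. Here $\Gamma$ is a nonnegative-definite tempered measure, and $\mu=\hat\Gamma$ is its spectral measure. We always assume Dalang's condition \cite{Dalang}, which says that
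\begin{equation}\label{Dalang}
	m(\d\xi):=\frac{\mu(\d\xi)}{1+\Re\psi(\xi)}\quad\text{is a finite measure.}
\end{equation}

The remaining hypotheses are taken from Khoshnevisan and Sanz-Sol\'e \cite{KS}. In \eqref{SWE}, the process $X$ is symmetric, as in \cite[Section 5]{KS}. In \eqref{SHE}, the random field $u_0$ is independent of the noise, and there is an $\eta\in(0,1]$ such that
\begin{equation}\label{u0}
	\sup_x\|u_0(x)\|_k+\sup_{x\ne y}\frac{\|u_0(x)-u_0(y)\|_k}{\|x-y\|^\eta}<\infty
	\qquad\text{for all $k\ge2$},
\end{equation}
where $\|\cdot\|_k$ is the norm of $L^k(\Omega)$. Regularity is governed by the two indices
\[
	\indH=\sup\Big\{a\in(0,1):\int|\psi|^a\,\d m<\infty\Big\},\qquad
	\indL=\sup\Big\{b\in(0,1):\int\|\xi\|^{2b}\,m(\d\xi)<\infty\Big\},
\]
with $\sup\varnothing=0$. We prove the two main theorems of \cite{KS}, whose integral conditions are $\indH>0$ and $\indL>0$. The statements below incorporate the exponents of \cite[Theorems 4.1, 5.2 and 6.4]{KS}. Assertions of continuity refer to a suitable modification; the negative assertions hold for every modification.

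\begin{theorem}\label{th:heat}
The solution $u$ to \eqref{SHE} has the following properties.
\begin{compactenum}[\rm (a)]
	\item Let $\indH>0$ and $x\in\R^d$. Then a.s., $u(\cdot,x)\in C^\alpha_{loc}(\R_+)$ whenever $0<\alpha<\frac12(\eta\wedge\indH)$.
	\item Let $\indH=0$ and $x\in\R^d$, and let $g$ be constant. Then a.s., $u(\cdot,x)$ fails to be locally H\"older continuous.
	\item Let $\indL>0$. Then $\indH>0$, and a.s., $u\in C^{\alpha,\beta}_{loc}(\R_+\times\R^d)$ whenever $0<\alpha<\frac12(\eta\wedge\indH)$ and $0<\beta<\eta\wedge\indL$.
	\item Let $\indL=0$ and $t>0$, and let $g$ be constant. Then a.s., $u(t,\cdot)$ fails to be locally H\"older continuous.
\end{compactenum}
\end{theorem}

\begin{theorem}\label{th:wave}
The solution $u$ to \eqref{SWE} has the following properties.
\begin{compactenum}[\rm (i)]
	\item Let $\indH>0$ and $x\in\R^d$. Then a.s., $u(\cdot,x)\in C^\alpha_{loc}(\R_+)$ whenever $0<\alpha<\indH$.
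	\item Let $\indH=0$ and $x\in\R^d$. Then a.s., $u(\cdot,x)$ fails to be locally H\"older continuous.
	\item Let $\indL>0$. Then $\indH>0$, and a.s., $u\in C^{\alpha,\beta}_{loc}(\R_+\times\R^d)$ whenever $0<\alpha<\indH$ and $0<\beta<\indL$.
	\item Let $\indL=0$ and $t>0$. Then a.s., $u(t,\cdot)$ fails to be locally H\"older continuous.
\end{compactenum}
\end{theorem}

The spatial variable is treated for both equations at once in Section \ref{sec:conv}, and the time variable in Sections \ref{sec:heat} and \ref{sec:wave}. The proof of Theorem \ref{th:wave} ends in Section \ref{sec:wave}, and that of Theorem \ref{th:heat} in Section \ref{sec:nonlinear}.

\begin{remark}
\begin{compactenum}
	\item It is assumed in \cite{KS} that $\psi$ vanishes only at the origin and, for the wave equation, that $\psi(\xi)\to\infty$ as $\|\xi\|\to\infty$. We use neither assumption. Symmetry matters only for the existence of a solution to \eqref{SWE}; see Remark \ref{rem:sym}.
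	\item For the wave equation, \cite{KS} gives the range $\alpha<\frac12\wedge\indH$. Proposition \ref{pr:wave} shows that the threshold $\indH$ is sharp.
	\item As in the statement of \cite[Theorem 1.1]{KS}, the drift is a function of $u$ alone. We do not discuss the random, space-time dependent drifts that appear in \cite[Section 6]{KS}.
\end{compactenum}
\end{remark}

For $\rL=\Delta$, the sufficient condition goes back to Sanz-Sol\'e and Sarr\`a \cite{SS1,SS2}. Dalang and Sanz-Sol\'e \cite[Chapter 5]{DS} proved sharpness of the exponents for the three-dimensional wave equation with a Riesz kernel. L\'evy generators were studied by Foondun, Khoshnevisan and Nualart \cite{FKN} for white noise. Sufficient conditions for multiplicative noise are given by Song \cite[Section 5.3]{Song} and Surendranath \cite{Sur}, and Hu and Lee \cite{HL} obtain sharp regularity on bounded domains. The only earlier proof of necessity that we know in the present generality is that of \cite{KS}.

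Let us fix the notation. We write $f_1\lesssim f_2$ if $f_1\le Cf_2$ for a constant $C$, and $f_1\asymp f_2$ if also $f_2\lesssim f_1$. The numbers $T>0$ and $k\ge2$ are arbitrary but fixed. \emph{Upper bounds on increments are uniform in $t\in[0,T]$, $x\in\R^d$, $\varepsilon\in[0,1]$ and $\|h\|\le1$. In lower bounds, $t>0$ is fixed.} A function $f$ is \emph{$\gamma$-rough at $z$} if
\[
	\limsup_{z'\to z}\frac{|f(z')-f(z)|}{\|z'-z\|^\gamma}=\infty.
\]
If this holds at one point $z$ along a sequence $\gamma\downarrow0$, then $f$ is not locally H\"older continuous. We use Kolmogorov's continuity theorem in the following form \cite[Theorem 1.4.1]{Kunita}. Let $\alpha_0,\beta_0\in(0,1]$, and suppose that $\|f(t,x)-f(s,y)\|_k\lesssim|t-s|^{\alpha_0}+\|x-y\|^{\beta_0}$ on bounded sets, for every $k\ge2$. Then a modification of $f$ lies in $C^{\alpha,\beta}_{loc}$ for all $\alpha\in(0,\alpha_0)$ and $\beta\in(0,\beta_0)$. The same holds for processes indexed by $t$ alone.

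We close with a word on the method and its sources. In \cite{KS}, the variance of an increment is integrated against a negative power of the step. This leads to four auxiliary indices, which are then evaluated for each equation. The lower bounds have to deal with oscillation, caused by $\Im\psi$ in the heat equation and by the sine kernel in the wave equation. The Paley--Zygmund inequality and a Gaussian zero-one law then carry the result to the sample paths.

Our observation is that the frequencies at which the increment oscillates can be discarded. A frequency $\xi$ varies at a rate $\Lambda(\xi)$, equal to $|\xi_j|$ in the $j$th space direction, and to $|\psi|$ (heat) or $\sqrt\psi$ (wave) in time. For a step $\varepsilon$ we keep only the band $\frac12<\varepsilon\Lambda\le1$, on which a first-order Taylor bound suffices. Nothing is lost, because these bands cover $\{\Lambda>1\}$ as $\varepsilon$ runs through $2^{-1},2^{-2},\ldots$

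The ingredients are classical. Matching a dyadic band to the step is the device in Bernstein's theorem on absolutely convergent Fourier series \cite[Section I.6]{Katz}; see Boas \cite{Boas} for related results on characteristic functions. The use of the bounded normal density to pass from paths to variances is that of Azmoodeh, Sottinen, Viitasaari and Yazigi \cite[Lemma 1]{ASVY}. It needs only an event of positive probability and tolerates an independent shift, so it disposes of both the zero-one law and the initial data. For the drift we compare $u$ with its translates, as in \cite{KS}, but we do so only once, using the contraction that constructs $u$.

\section{L\'evy processes}\label{sec:Levy}

By the L\'evy--Khintchine formula \cite{Sato}, $\psi$ is continuous, $\Re\psi\ge0$, and
\begin{equation}\label{growth}
	|\psi(\xi)|\lesssim1+\|\xi\|^2.
\end{equation}
In particular, $\indL\le\indH$. We also record that, for complex $z$ with $\Re z\ge0$,
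\begin{equation}\label{exp}
	|1-\e^{-z}|^2\le4|z|^a\quad\text{if $0<a\le2$},
	\qquad\qquad
	|1-\e^{-z}|\ge\tfrac18\quad\text{if $\tfrac12<|z|\le1$}.
\end{equation}
The first bound follows from $|1-\e^{-z}|\le2\wedge|z|$. The second holds because the exponential series gives $|1-\e^{-z}-z|\le(\e-2)|z|\le\frac34|z|$ when $|z|\le1$.

Let $p(t,\cdot)$ be the law of $X(t)$. The contribution of the initial data to \eqref{SHE} is
\[
	U(t,x)=\int u_0(x+y)\,p(t,\d y).
\]

\begin{proposition}\label{pr:U}
	$\|U(t+\varepsilon,x+h)-U(t,x)\|_k\lesssim\varepsilon^{\eta/2}+\|h\|^\eta$.
\end{proposition}

\begin{proof}
The increment equals $\iint[u_0(x+y+h+z)-u_0(x+y)]\,p(t,\d y)\,p(\varepsilon,\d z)$. By \eqref{u0} and the inequalities of Minkowski and Jensen, its norm is at most a constant times
\[
	\E\big[(1\wedge\|h+X(\varepsilon)\|)^\eta\big]\le\|h\|^\eta+\big\{\E\big[1\wedge\|X(\varepsilon)\|^2\big]\big\}^{\eta/2}.
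\]
Let $\zeta$ be a standard normal vector independent of $X$. Computing $\E\,\e^{i\zeta\cdot X(\varepsilon)}$ in two ways, we get
\[
	\E\big[1\wedge\|X(\varepsilon)\|^2\big]\lesssim\E\big[1-\e^{-\|X(\varepsilon)\|^2/2}\big]
	=\E\big[1-\e^{-\varepsilon\psi(\zeta)}\big]\le\varepsilon\,\E|\psi(\zeta)|.
\]
The last expectation is finite by \eqref{growth}.
\end{proof}

\section{The stochastic convolution}\label{sec:conv}

Every negative assertion in this paper is an application of the following lemma. It uses nothing about $m$ except finiteness.

\begin{lemma}\label{lem:band}
Let $Y$ be a centered Gaussian process on $[0,1]$, and let $R$ be any real process on $[0,1]$ independent of $Y$. Let $\Lambda:\R^d\to\R_+$ be measurable, and let $0<\theta<\gamma$. Suppose that $\int\Lambda^{2\theta}\,\d m=\infty$ and that
\begin{equation}\label{band}
	\|Y(\varepsilon)-Y(0)\|_2^2\gtrsim m\{\tfrac12<\varepsilon\Lambda\le1\}
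	\qquad\text{for all small $\varepsilon>0$}.
\end{equation}
Then $Y+R$ is a.s.\ $\gamma$-rough at $0$.
\end{lemma}

\begin{proof}
Let $D_n$ be the increment of $Y+R$ over $[0,2^{-n}]$, and put $\sigma_n=\|Y(2^{-n})-Y(0)\|_2$. It is enough to show that $\sup_n2^{n\gamma}|D_n|=\infty$ a.s. If this is false, then there is an $M<\infty$ such that
\[
	q:=\P\{|D_n|\le M2^{-n\gamma}\text{ for all }n\}>0.
\]
Given $R$, the variable $D_n$ is normal with variance $\sigma_n^2$. So either $\sigma_n=0$, or $D_n$ has a density bounded by $1/(2\sigma_n)$. In both cases $q\sigma_n\le M2^{-n\gamma}$. Now \eqref{band} gives $m\{2^{n-1}<\Lambda\le2^n\}\lesssim4^{-n\gamma}$ for all large $n$. Since $m$ is finite,
\[
	\int\Lambda^{2\theta}\,\d m\lesssim1+\sum_{n\ge1}4^{n\theta}4^{-n\gamma}<\infty,
\]
which is a contradiction.
\end{proof}

Let $K(s)=K(s,\xi)$ be the spatial Fourier transform of the fundamental solution of either equation. The stochastic convolution $Z$ is the Wiener integral of that fundamental solution against the noise. It is a centered Gaussian field with covariance
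\[
	\E[Z(t,x)Z(t',x')]=\frac1{(2\pi)^d}\int_0^{t\wedge t'}\d s\int\mu(\d\xi)\,
	K(t-s,\xi)\,\overline{K(t'-s,\xi)}\,\e^{i(x-x')\cdot\xi};
\]
see \cite{Dalang}. For both equations we will check that, for each fixed $t>0$,
\begin{equation}\label{energy}
	\int_0^t|K(s,\xi)|^2\,\d s\asymp\frac1{1+\Re\psi(\xi)}\qquad\text{uniformly in $\xi\in\R^d$}.
\end{equation}
Together with \eqref{Dalang}, this shows that $Z$ is well defined. The covariance formula gives
\begin{align}
	(2\pi)^d\,\|Z(t,x+h)-Z(t,x)\|_2^2&=\int\mu(\d\xi)\,|1-\e^{ih\cdot\xi}|^2\int_0^t|K(s)|^2\,\d s,\label{dx}\\
	(2\pi)^d\,\|Z(t+\varepsilon,x)-Z(t,x)\|_2^2&=\int(A+B)\,\d\mu,\label{dt}
\end{align}
where
\[
	A=\int_0^t|K(s+\varepsilon)-K(s)|^2\,\d s\qquad\text{and}\qquad B=\int_0^\varepsilon|K(s)|^2\,\d s.
\]
The $L^k$ norm of a centered normal variable is a fixed multiple of its $L^2$ norm, so it suffices to bound these increments for $k=2$. From now on, $R$ denotes an arbitrary random field on $\R_+\times\R^d$ that is independent of the noise.

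\begin{proposition}\label{pr:space}
Assume \eqref{energy}.
\begin{compactenum}[\rm 1.]
	\item If $0<b<\indL$, then $\|Z(t,x+h)-Z(t,x)\|_k\lesssim\|h\|^b$.
	\item If $\indL<\gamma\le1$, $t>0$ and $x\in\R^d$, then $(Z+R)(t,\cdot)$ is a.s.\ $\gamma$-rough at $x$.
\end{compactenum}
\end{proposition}

\begin{proof}
By \eqref{exp}, and \eqref{energy} at time $T$, the quantity \eqref{dx} is at most a constant times $\|h\|^{2b}\int\|\xi\|^{2b}\,\d m$. This proves part 1.

For part 2, choose $\theta\in(\indL,\gamma)$. Then $\int\|\xi\|^{2\theta}\,\d m=\infty$, so $\int|\xi_j|^{2\theta}\,\d m=\infty$ for some $j$. Take $h=\varepsilon e_j$ in \eqref{dx}, where $e_j$ is the $j$th coordinate vector. By \eqref{exp} and \eqref{energy}, the process $Y(\varepsilon)=Z(t,x+\varepsilon e_j)$ satisfies \eqref{band} with $\Lambda=|\xi_j|$. Apply Lemma \ref{lem:band}.
\end{proof}

\section{The linear heat equation}\label{sec:heat}

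Here $K(s)=\e^{-s\psi}$, and we write $H$ for $Z$. The function $r\mapsto(1+r)\int_0^t\e^{-2sr}\,\d s$ is positive and continuous on $[0,\infty)$ and tends to $\frac12$ at infinity. Thus \eqref{energy} holds.

\begin{proposition}\label{pr:heat}
\leavevmode
\begin{compactenum}[\rm 1.]
	\item If $0<a<\indH$, then $\|H(t+\varepsilon,x)-H(t,x)\|_k\lesssim\varepsilon^{a/2}$.
	\item If $\frac12\indH<\gamma\le\frac12$, $t>0$ and $x\in\R^d$, then $(H+R)(\cdot,x)$ is a.s.\ $\gamma$-rough at $t$.
\end{compactenum}
\end{proposition}

\begin{proof}
Since $|K|\le1$ and \eqref{energy} holds at time $1$, we have
\begin{equation}\label{AB}
	A=|1-\e^{-\varepsilon\psi}|^2\int_0^t|K(s)|^2\,\d s,
	\qquad
	B\lesssim\varepsilon\wedge\frac1{1+\Re\psi}\le\frac{\varepsilon^a}{(1+\Re\psi)^{1-a}}.
\end{equation}
By \eqref{exp} and \eqref{energy}, it follows that $\int(A+B)\,\d\mu\lesssim\varepsilon^a\int(1+|\psi|^a)\,\d m$. This proves part 1.

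The same two estimates show that $A\gtrsim1/(1+\Re\psi)$ on the band $\frac12<\varepsilon|\psi|\le1$. Hence $Y(\varepsilon)=H(t+\varepsilon,x)$ satisfies \eqref{band} with $\Lambda=|\psi|$. Apply Lemma \ref{lem:band} with any $\theta\in(\frac12\indH,\gamma)$.
\end{proof}

\section{The linear wave equation}\label{sec:wave}

Now $X$ is symmetric, so $\psi\ge0$. Put $\omega=\sqrt\psi$. Then $K(s)=\sin(s\omega)/\omega$, which means $s$ when $\omega=0$, and we write $W$ for $Z$. Direct integration shows that
\begin{equation}\label{cos}
	\Big|\int_0^t\cos^2(s\omega+\phi)\,\d s-\frac t2\Big|\le\frac1{2\omega}
	\qquad\text{for all $\omega>0$ and $\phi\in\R$}.
\end{equation}
As a function of $\omega\in[0,\infty)$, the quantity $(1+\omega^2)\int_0^tK(s)^2\,\d s$ is positive and continuous. By \eqref{cos} with $\phi=\pi/2$, it tends to $t/2$ at infinity. Thus \eqref{energy} holds.

\begin{proposition}\label{pr:wave}
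\leavevmode
\begin{compactenum}[\rm 1.]
	\item If $0<a<\indH$, then $\|W(t+\varepsilon,x)-W(t,x)\|_k\lesssim\varepsilon^{a}$.
	\item If $\indH<\gamma\le1$, $t>0$ and $x\in\R^d$, then $(W+R)(\cdot,x)$ is a.s.\ $\gamma$-rough at $t$.
\end{compactenum}
\end{proposition}

\begin{proof}
The formula for a difference of sines gives
\begin{equation}\label{A:wave}
	A=4|K(\varepsilon/2)|^2\int_0^t|\cos(s\omega+\varepsilon\omega/2)|^2\,\d s.
\end{equation}
For $0\le s\le\varepsilon\le1$ we have $K(s)^2\le\varepsilon^2$ and $(1+\psi)K(s)^2\le2$, and therefore $K(s)^2\le2\varepsilon^{2a}(1+\psi)^{a-1}$. Consequently $\int(A+B)\,\d\mu\lesssim\varepsilon^{2a}\int(1+\psi)^a\,\d m$. This proves part 1.

Next let $\varepsilon\le t/4$. On the band $\frac12<\varepsilon\omega\le1$ we have $1/(2\omega)<t/4$, so \eqref{cos} and \eqref{A:wave} give $A\ge t\sin^2(1/4)/\psi$. Hence $Y(\varepsilon)=W(t+\varepsilon,x)$ satisfies \eqref{band} with $\Lambda=\sqrt\psi$. Apply Lemma \ref{lem:band} with any $\theta\in(\indH,\gamma)$.
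\end{proof}

\begin{proof}[Proof of Theorem \ref{th:wave}]
The solution is $u=W+R$ with $R(t,x)=ct^2/2$. Assertions (i) and (iii) follow from the first parts of Propositions \ref{pr:space} and \ref{pr:wave}, the inequality $\indL\le\indH$, and Kolmogorov's theorem. Assertions (ii) and (iv) follow from the second parts, applied along a sequence $\gamma\downarrow0$.
\end{proof}

The next remark goes beyond the setting of \cite[Section 5]{KS} and is not used elsewhere.

\begin{remark}\label{rem:sym}
Without symmetry, $K$ can grow exponentially, and \eqref{Dalang} does not guarantee that $W$ exists. Theorem \ref{th:wave} remains true whenever it does exist, that is, whenever $\int\d\mu\int_0^t|K(s)|^2\,\d s<\infty$ for all $t$.

Indeed, write $\sqrt\psi=\omega_1+i\omega_2$ with $\omega_1\ge|\omega_2|$, and put $\d m_r=\e^{r|\omega_2|}(1+|\psi|)^{-1}\,\d\mu$ for $r\ge0$. Since $|\sin z|\ge|\sinh\Im z|$, the existence of $W$ makes every $m_r$ finite. By H\"older's inequality, all the measures $m_r$ therefore have the same two indices. These are the indices of $m$, because $|\psi|=\Re\psi+2\omega_2^2$ gives $m_0\le m\le(1+2\omega_2^2)m_0\le m_2$.

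Now $|\sin z|\le(1\wedge|z|)\e^{|\Im z|}$ and $|\cos z|\le\e^{|\Im z|}$, and \eqref{A:wave} is still valid. So the upper bounds in the proofs of Propositions \ref{pr:space} and \ref{pr:wave} hold with $m_{2T+2}$ in place of $m$. On the other hand, $|\sin z|\ge|\sin\Re z|$, $|\cos z|\ge|\cos\Re z|$, and $\omega_1^2\le|\psi|\le2\omega_1^2$. So $|K|^2$ and $A$ are at least half of their values at the real frequency $\omega_1$. The lower bounds thus hold with $m_0$ in place of $m$, and with $\Lambda=\omega_1$ in the time variable.
\end{remark}

\section{The nonlinear heat equation}\label{sec:nonlinear}

Put $v=U+H$. This field is continuous in $L^2(\Omega)$, by Proposition \ref{pr:U} and dominated convergence in \eqref{dx} and \eqref{dt}; see \eqref{AB}. We may therefore take it to be jointly measurable. The mild form of \eqref{SHE} is
\[
	u=v+Gu,\qquad\text{where}\qquad
	(Gf)(t,x)=\int_0^t\d s\int p(s,\d y)\,g\big(f(t-s,x+y)\big).
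\]
Let $\ell>0$ be a Lipschitz constant of $g$, and define
\[
	N(f)=\sup_{t\in[0,T]}\,\sup_{x\in\R^d}\e^{-2\ell t}\|f(t,x)\|_k.
\]
Since $\ell\int_0^\infty\e^{-2\ell s}\,\d s=\frac12$, Minkowski's inequality gives
\begin{equation}\label{contraction}
	N(Gf_1-Gf_2)\le\tfrac12N(f_1-f_2).
\end{equation}
Both $N(v)$ and $N(G0)$ are finite. Picard iteration therefore produces the random-field solution $u$, which is unique among measurable fields that are bounded in $L^2(\Omega)$ on every strip $[0,T]\times\R^d$. It also shows that $N(u)<\infty$ for all $k$ and $T$.

The solution inherits the regularity of $v$, because $G$ nearly commutes with translations.

\begin{proposition}\label{pr:shift}
Let $(\tau f)(t,x)=f(t+\varepsilon,x+h)$. Then $N(\tau u-u)\lesssim N(\tau v-v)+\varepsilon$.
\end{proposition}

\begin{proof}
We have
\[
	\tau u-u=(\tau v-v)+(\tau Gu-G\tau u)+(G\tau u-Gu).
\]
At $(t,x)$, the middle term equals $\int_t^{t+\varepsilon}\d s\int p(s,\d y)\,g(u(t+\varepsilon-s,x+h+y))$. Its $L^k$ norm is at most a constant times $\varepsilon$, since $g(u)$ is bounded in $L^k(\Omega)$ on $[0,1]\times\R^d$. By \eqref{contraction}, the last term has $N$-norm at most $\frac12N(\tau u-u)$. This is finite and can be moved to the left-hand side.
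\end{proof}

\begin{proof}[Proof of Theorem \ref{th:heat}]
Let $0<a<\indH$. Propositions \ref{pr:U}, \ref{pr:heat} and \ref{pr:shift}, with $h=0$, give
\[
	\|u(t+\varepsilon,x)-u(t,x)\|_k\lesssim\varepsilon^{(\eta\wedge a)/2}.
\]
Let $0<b<\indL$. Propositions \ref{pr:U}, \ref{pr:space} and \ref{pr:shift}, with $\varepsilon=0$, give
\[
	\|u(t,x+h)-u(t,x)\|_k\lesssim\|h\|^{\eta\wedge b}.
\]
Since $\indL\le\indH$, Kolmogorov's theorem yields (a) and (c).

If $g$ is constant, then $u=H+R$, where $R(t,x)=U(t,x)+gt$ is independent of the noise. Assertions (b) and (d) now follow from the second parts of Propositions \ref{pr:heat} and \ref{pr:space}, applied along a sequence $\gamma\downarrow0$.
\end{proof}

\end{document}
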